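# Exact cylindrical solutions for magnetized sources with an unconstrained equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Einstein equations for stationary, cylindrically symmetric magnetized matter with a regular axis, without restricting the equation of state or tuning the cosmological constant. For prescribed radial profiles, the rotating problem and the static problem with a twisted field both reduce to linear differential equations. For uniform matter we integrate them in Legendre functions. The density, the two pressures and Λ are then four independent parameters, and we give a necessary and sufficient condition for such a solution to exist. At Λ = 0 it holds for every state of the magnetized electron gas. Magnetically collapsed matter yields jets of finite radius with a vacuum exterior and no closed timelike curves, and the static ones obey a sharp bound on their mass parameter. For a massless gas, the static solutions with an axial field are found by quadratures.

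## I. Introduction

Cylindrical symmetry is the simplest setting in which an elongated or rotating source can be treated exactly in general relativity [1,2]. The rigidly rotating dust of van Stockum [3] was followed by the shearing dust of Maitra [4] and by King's general stationary dust solution [5]. Static perfect fluids were integrated for several equations of state (EoS) by Bronnikov [6]. García and Kramer reduced the differentially rotating perfect fluid to a second order equation containing free functions [7].

Less is known when the energy–momentum tensor (EMT) is anisotropic. Gomes solved the static plane-symmetric problem for pressures proportional to the density [8]. Rotating cylinders with linear EoS were studied in Refs. [9,10], where the general solution is found only for special coefficients. Célérier obtained large families with a single nonzero pressure, in rigid or irrotational motion [11]. Static cylinders have recently been generated from their Segre type by choosing free functions [12]. In these works the EoS either has a special form or is read off after the integration. Homogeneous magnetohydrodynamic universes were studied by Ozsváth [13].

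A quantum gas in a magnetic field comes with its own EoS, which is nonlinear and has different pressures along and across the field. The transverse pressure can vanish [14], and this magnetic collapse has been proposed as a mechanism for jets. Contreras, Bargueño, Quintero Angulo, Pérez Martínez and Alvear Terrero [15] sought exact solutions for such matter. Their main solution is plane-symmetric, has a constant EMT, and requires

$$
\Lambda=\frac{3P_\parallel^2+\rho^2+4\rho P_\perp}{2(3P_\parallel+\rho-2P_\perp)} .
$$

For the electron gas they find $\Lambda/\rho\to1$ in weak fields and $\Lambda/\rho\to1/2$ in strong fields, so $\Lambda$ must be as large as the density of the source. A later study [16] judged these conditions too restrictive for jets and left the gravitational problem open.

Here we remove the constraint. Our main result is a closed-form solution with a regular axis in which $\rho$, $P_\perp$, $P_\parallel$ and $\Lambda$ are independent constants. If $\rho+P_\perp>0$, a regular stationary cylinder with these values exists if and only if

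$$
\tfrac12(\rho+P_\parallel)^2+(\rho+2P_\perp-P_\parallel)(P_\perp-\Lambda)\ge0
\qquad\text{or}\qquad P_\perp>P_\parallel .
$$

Equilibrium is provided by differential rotation or by a twist of the field lines. To our knowledge, neither this family nor the criterion has appeared before.

Section II sets up the matter model and the field equations. Section III treats arbitrary profiles, and Sec. IV the uniform case. Jets of finite radius and the electron gas are discussed in Sec. V. Section VI deals with static untwisted fields, and Sec. VII collects the conclusions.

## II. EMT and field equations for a magnetized cylinder

We set $8\pi G=c=\hbar=1$. A cold gas with thermodynamical potential $\Omega(\mu,B)$, particle density $N=-\partial_\mu\Omega$ and magnetization $\mathcal M=-\partial_B\Omega$ has [14,15]

$$
\rho=\Omega+\mu N,\qquad P_\parallel=-\Omega,\qquad P_\perp=-\Omega-B\mathcal M, \tag{1}
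$$

$$
T^{\mu\nu}=(\rho+P_\perp)u^\mu u^\nu+P_\perp g^{\mu\nu}+(P_\parallel-P_\perp)b^\mu b^\nu . \tag{2}
$$

Here $u$ is the four-velocity and $b$ is the unit vector along the field. Ref. [15] keeps only the gas in $\Omega$. The Maxwell stresses are included by adding $B^2/2$ to $\Omega$, and we allow both choices. We assume $\rho+P_\perp>0$.

As in ideal magnetohydrodynamics [17], we require $dF=0$, $F_{\mu\nu}u^\nu=0$ and $\nabla_\mu(Nu^\mu)=0$. Ampère's law then defines the current.

The first of these conditions forces a change of geometry. In a static plane-symmetric metric with transverse part $h(z)(dx^2+dy^2)$ and field along $z$, it says that $Bh$ is constant. A uniform $B\neq0$ makes $h$ constant, so that $G^t{}_t=G^z{}_z=0$ and $\mu N=\rho+P_\parallel=0$. That geometry therefore cannot hold a uniform magnetized gas.

We consider instead

$$
ds^2=dr^2-(\theta^u)^2+(\theta^b)^2+(\theta^n)^2,\qquad \theta^i=E^i{}_A(r)\,dx^A, \tag{3}
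$$

where $x^A=(t,z,\phi)$ and $\phi$ has period $2\pi$. The vectors $u$ and $b$ belong to the dual frame and may point in any direction tangent to the cylinders $r=\text{const}$. The field is $F=B\,dr\wedge\theta^n$, and the three conditions above hold identically.

The axis is regular when, after a constant linear change of the $x^A$,

$$
E=\mathrm{diag}(1,1,r)\,\hat E(r),\qquad \hat E\ \text{smooth and even},\qquad \hat E(0)=\mathbb 1 . \tag{4}
$$

This expresses the smoothness of the metric, $u$ and $b$ in Cartesian coordinates.

Write $E'E^{-1}=K+Y$, with $K$ symmetric and $Y$ antisymmetric with respect to $\mathrm{diag}(-1,1,1)$. Put $\sigma=\det E$ and $\Theta=\operatorname{tr}K=\sigma'/\sigma$. The extrinsic curvature of the cylinders is $E^{-1}KE$. The Gauss–Codazzi relations give

$$
R_{rA}=0,\qquad R^A{}_B=-\sigma^{-1}\big[(\sigma E^{-1}KE)'\big]^A{}_B,\qquad 2G^r{}_r=\Theta^2-\operatorname{tr}K^2 .
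$$

Hence $G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}$ is equivalent to

$$
K'+\Theta K+[K,Y]=\mathrm{diag}(\lambda_u,\lambda_b,\lambda_n), \tag{5a}
$$

$$
\tfrac12(\Theta^2-\operatorname{tr}K^2)=P_\perp-\Lambda, \tag{5b}
$$

where

$$
\lambda_{u,b}=P_\perp-\Lambda\pm\tfrac12(\rho+P_\parallel),\qquad \lambda_n=-\Lambda-\tfrac12(\rho-P_\parallel). \tag{6}
$$

Note that $\lambda_u-\lambda_n=\rho+P_\perp$ and $\lambda_b-\lambda_n=P_\perp-P_\parallel$. Two combinations will recur:

$$
k^2\equiv\lambda_u+\lambda_b+\lambda_n=2P_\perp-\tfrac12(\rho-P_\parallel)-3\Lambda, \tag{7a}
$$

$$
\Delta\equiv(\rho+P_\perp)\lambda_u+(P_\perp-P_\parallel)\lambda_b=\tfrac12(\rho+P_\parallel)^2+(\rho+2P_\perp-P_\parallel)(P_\perp-\Lambda). \tag{7b}
$$

Let $\mathcal R$ and $\mathcal C$ be the left sides minus the right sides of Eqs. (5a) and (5b). Differentiating $\mathcal C$ and using $\operatorname{tr}(K[K,Y])=0$ gives the identity

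$$
\mathcal C'+2\Theta\,\mathcal C=\Theta\operatorname{tr}\mathcal R-\operatorname{tr}(K\mathcal R)-\mathcal F, \tag{8}
$$

$$
\mathcal F\equiv P_\perp'+(\rho+P_\perp)K^u{}_u+(P_\perp-P_\parallel)K^b{}_b . \tag{9}
$$

Every solution thus obeys the radial force balance $\mathcal F=0$.

## III. Solutions with arbitrary profiles

We study two configurations at once. In the *rotating case* the field is axial and the gas moves in circles. In the *static case* the gas is at rest and the field lines are helices. We relabel the frame as follows, with $\theta^2=\theta^n$ and $\lambda_2=\lambda_n$ in both cases.

| case | $\epsilon$ | $(\theta^1,\theta^3)$ | $(x^1,x^3)$ | $(p_1,p_3)$ | $(\lambda_1,\lambda_3)$ |
|---|---|---|---|---|---|
| rotating | $-1$ | $(\theta^u,\theta^b)$ | $(t,z)$ | $(-\rho,P_\parallel)$ | $(\lambda_u,\lambda_b)$ |
| static | $+1$ | $(\theta^b,\theta^u)$ | $(z,t)$ | $(P_\parallel,-\rho)$ | $(\lambda_b,\lambda_u)$ |

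The line element is

$$
ds^2=dr^2+\epsilon(\theta^1)^2+(\theta^2)^2-\epsilon\,e^{2c}(dx^3)^2, \tag{10}
$$

where $\theta^1$ and $\theta^2$ are combinations of $dx^1$ and $d\phi$. We have $K^3{}_3=c'\equiv C$, and the $(1,2)$ blocks are

$$
K=\begin{pmatrix}A&\beta\\ \epsilon\beta&W\end{pmatrix},\qquad Y=\begin{pmatrix}0&w\\-\epsilon w&0\end{pmatrix}.
$$

Equations (5) become

$$
A'+\Theta A-2\epsilon w\beta=\lambda_1,\qquad W'+\Theta W+2\epsilon w\beta=\lambda_2,\qquad C'+\Theta C=\lambda_3, \tag{11a}
$$

$$
\beta'+\Theta\beta+w(A-W)=0, \tag{11b}
$$

$$
AW+C(A+W)-\epsilon\beta^2=P_\perp-\Lambda . \tag{11c}
$$

Choose any profiles $\mu(r)$ and $B(r)$ for which Eq. (1) gives smooth even functions $\rho,P_\perp,P_\parallel$, with $P_\perp\ne p_1$. The EoS then holds by construction. The sum of Eqs. (11a) is the linear equation

$$
\sigma''=k^2\sigma,\qquad \sigma(0)=0,\quad\sigma'(0)=1 . \tag{12}
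$$

The third of Eqs. (11a), the force balance and the definition of $\Theta$ give in turn

$$
C=\frac1\sigma\int_0^r\sigma\lambda_3\,dr,\qquad A=-\frac{P_\perp'+(P_\perp-p_3)C}{P_\perp-p_1},\qquad W=\frac{\sigma'}{\sigma}-A-C . \tag{13}
$$

Equation (11c) and the first of Eqs. (11a) are now algebraic:

$$
\beta^2=D\equiv\epsilon\,[AW+C(A+W)-P_\perp+\Lambda],\qquad w=\frac{\epsilon\,(A'+\Theta A-\lambda_1)}{2\beta}. \tag{14}
$$

So a regular solution can exist only where $\sigma>0$ and $D\ge0$.

Conversely, suppose that $\sigma>0$ on $(0,R)$ and $D>0$ on $[0,R)$, and define $\beta$ and $w$ by Eq. (14). Then $\mathcal C$, $\mathcal F$, $\operatorname{tr}\mathcal R$, $\mathcal R^1{}_1$ and $\mathcal R^3{}_3$ vanish, and so does $\mathcal R^2{}_2$. Identity (8) reduces to $2\epsilon\beta\,\mathcal R^1{}_2=0$, which is the remaining equation (11b).

It remains to recover the coframe and check the axis. The functions $A$, $C$ and $W-1/r$ are smooth and odd, while $\beta$ and $w$ are smooth and even. Since $C'(0)=\lambda_3/2$ and $\lambda_1+\lambda_3=2(P_\perp-\Lambda)$, we have at $r=0$

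$$
D=\epsilon\Big(A'-\frac{\lambda_1}{2}\Big)=-\epsilon\,\frac{\Delta+2P_\perp''}{2(P_\perp-p_1)} . \tag{15}
$$

Equation (14) then gives $w(0)=\beta(0)$, so $\beta-w=O(r^2)$. Write each column of the $(1,2)$ block of $E$ as $(\hat V,r\hat U)$. The equation $E'=(K+Y)E$ becomes

$$
\hat V'=A\hat V+r(\beta+w)\hat U,\qquad \hat U'=\epsilon\,\frac{\beta-w}{r}\,\hat V+\Big(W-\frac1r\Big)\hat U . \tag{16}
$$

This system is linear, with smooth odd coefficients. Its solutions with initial values $(1,0)$ and $(0,1)$ are therefore smooth and even, which is condition (4).

We have proved the following. *For any EoS and any $\Lambda$, every profile with $\sigma>0$ and $D>0$ is realized by a regular solution, unique up to $\phi\to-\phi$. Finding it requires only quadratures and the linear equations (12) and (16). No regular solution of the given case realizes a profile for which $D$ is negative somewhere.* Near the axis, Eq. (15) decides between these alternatives unless its right side vanishes.

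## IV. Uniform solutions

Let $\mu$ and $B$ be constant. Then $k$ is a constant, which may be real, zero or imaginary. Define

$$
\chi=\cosh\frac{kr}{2},\qquad y=\frac1k\tanh\frac{kr}{2},\qquad \gamma=\frac{P_\perp-p_3}{P_\perp-p_1}.
$$

For $k=0$ we read $y=r/2$ and $\chi^{a/k^2}=e^{ar^2/8}$. From $\sigma=k^{-1}\sinh kr$ we get

$$
y'=\frac{1-k^2y^2}{2},\qquad \Theta=\frac{1+k^2y^2}{2y},\qquad y'+\Theta y=1 .
$$

Equations (13) give

$$
C=\lambda_3y,\qquad A=-\gamma\lambda_3y,\qquad W=\Theta-(1-\gamma)\lambda_3y . \tag{17}
$$

The relation $\lambda_3-\lambda_2=\gamma(\lambda_1-\lambda_2)$ implies $(1-\gamma)k^2=(1-2\gamma)\lambda_1+(2-\gamma)\lambda_3$. With it, $D$ factorizes:

$$
\epsilon D=-\tfrac12(\lambda_1+\gamma\lambda_3)\big[1+(2\gamma-1)\lambda_3y^2\big].
$$

Since $\lambda_1+\gamma\lambda_3=\Delta/(P_\perp-p_1)$, we introduce

$$
\omega^2=\begin{cases}\dfrac{\Delta}{2(\rho+P_\perp)}&\text{(rotating)},\\[3mm] \dfrac{\Delta}{2(P_\parallel-P_\perp)}&\text{(static)},\end{cases}
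\qquad \nu=(2\gamma-1)\lambda_3,\qquad q=k^2+\nu . \tag{18}
$$

Whenever $\omega^2>0$, Eq. (14) gives

$$
\beta=\omega s,\qquad w=\frac{\omega}{s},\qquad s=\sqrt{1+\nu y^2}. \tag{19}
$$

As a direct check, $W-A=[1+(k^2+2\nu)y^2]/2y$, and Eq. (11b) reduces to the identity

$$
\nu y^2(1-k^2y^2)+(1+\nu y^2)(1+k^2y^2)=1+(k^2+2\nu)y^2 .
$$

We now write the columns of $E$ as $\chi^{1-\lambda_3/k^2}(V,yU)$. The metric is

$$
\boxed{\,ds^2=dr^2-\epsilon\,\chi^{4\lambda_3/k^2}(dx^3)^2+\chi^{2-2\lambda_3/k^2}\Big[\epsilon\,(V_1dx^1+V_2d\phi)^2+y^2(U_1dx^1+U_2d\phi)^2\Big]\,} \tag{20}
$$

and $E'=(K+Y)E$ reads

$$
V'=y\Big[-\frac q2V+\omega\,\frac{1+s^2}{s}\,U\Big],\qquad U'=y\Big[\frac{\epsilon\omega\nu}{s}\,V+\frac q2U\Big]. \tag{21}
$$

On the axis $(V_1,U_1)=(1,0)$ and $(V_2,U_2)=(0,2)$. The solution is regular from the axis up to the first zero of $\chi$ or $s$, and for all $r$ if there is none.

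### A. First case: generic parameters

For $\omega\nu\neq0$ we take $s$ as the variable. We have $s'=yQ/2s$, where $Q=q-k^2s^2=\nu/\chi^2$ never vanishes. Hence

$$
Q\,V_s=-qsV+2\omega(1+s^2)U,\qquad Q\,U_s=2\epsilon\omega\nu V+qsU .
$$

The second equation gives $V$, and the first becomes an equation for $U$ alone:

$$
V=\frac{QU_s-qsU}{2\epsilon\omega\nu},\qquad Q\,(QU_s)_s=\big[q^2+4\epsilon\omega^2\nu+\nu(q+4\epsilon\omega^2)s^2\big]U . \tag{22}
$$

The axis $s=1$ is an ordinary point. There $(U,U_s)=(0,2\epsilon\omega)$ for $U_1$ and $(U,U_s)=(2,2q/\nu)$ for $U_2$.

If $kq\ne0$, the substitution $\xi=ks/\sqrt q$ turns Eq. (22) into the associated Legendre equation

$$
\big[(1-\xi^2)U_\xi\big]_\xi+\Big[\ell(\ell+1)-\frac{j^2}{1-\xi^2}\Big]U=0, \tag{23}
$$

with

$$
\ell(\ell+1)=\frac{\nu(q+4\epsilon\omega^2)}{k^4},\qquad j^2=\ell(\ell+1)+\frac{q^2+4\epsilon\omega^2\nu}{qk^2}. \tag{24}
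$$

Thus $U_1$ and $U_2$ are the combinations, fixed by the data at $s=1$, of

$$
(1-\xi^2)^{j/2}\,{}_2F_1\!\Big(\tfrac{j-\ell}{2},\tfrac{j+\ell+1}{2};\tfrac12;\xi^2\Big),\qquad
\xi(1-\xi^2)^{j/2}\,{}_2F_1\!\Big(\tfrac{j-\ell+1}{2},\tfrac{j+\ell+2}{2};\tfrac32;\xi^2\Big),
$$

continued analytically when necessary. They are real even when $\xi$, $\ell$ or $j$ is not, because Eq. (22) and its initial data are real.

### B. Second case: degenerate parameters

The remaining values give simpler functions.

- For $k=0$ and $\omega\nu\ne0$, Eq. (22) is the parabolic cylinder equation $U_{ss}=(1+4\epsilon\omega^2/\nu)(1+s^2)U$.
- For $q=0$ and $\omega\nu\neq0$, it reads $U_{xx}=-(4\epsilon\omega^2/k^2)(1+x^{-2})U$ with $x=1/s$, and is solved by Bessel functions.
- For $\nu=0$, Eq. (21) gives $V_1=1/\chi$, $U_1=0$, $V_2=4\omega y^2\chi$ and $U_2=2\chi$.
- For $\omega=0$, that is $\Delta=0$, Eqs. (11) hold with Eq. (17) and $\beta=w=0$. Then $V_1=\chi^{-q/k^2}$, $U_2=2\chi^{q/k^2}$ and $V_2=U_1=0$.

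Three known spacetimes are recovered from the rotating formulas. Dust with $\Lambda=-\rho/2$ has $\nu=0$ and $k^2=2\omega^2$, and Eq. (20) is Gödel's metric. Dust with $\Lambda=\rho/2$ has $\omega=0$ and gives the Einstein static universe. The values $\rho=P_\perp=-P_\parallel=\Lambda$ give Žofka's homogeneous magnetic universe [18].

### C. Range of existence

The rotating formulas apply whenever $\Delta\ge0$. The static ones apply whenever $\Delta/(P_\parallel-P_\perp)>0$. The only parameters left out are those with $\Delta<0$ and $P_\parallel\ge P_\perp$. We show that these admit no regular solution of the form (3), even if rotation, twist and axial flow are all present.

Let $i,i'\in\{u,b\}$, with $\epsilon_u=-1$ and $\epsilon_b=1$. By Eq. (4), the entries of $E'E^{-1}$ behave as follows:

- the $(i,i')$ entries are $O(r)$;
- the $(n,i)$ entries are $O(r^2)$;
- the $(i,n)$ entries are smooth and even.

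So $K^i{}_n$ and $Y^i{}_n$ have a common limit $\beta_i$ on the axis. Since $\Theta=1/r+O(r)$, the $(i,i)$ component of Eq. (5a) gives

$$
2\,(K^i{}_i)'(0)=\lambda_i+2\epsilon_i\beta_i^2 .
$$

Differentiating $\mathcal F=0$ at $r=0$ for uniform matter, we obtain

$$
\Delta=2(\rho+P_\perp)\beta_u^2+2(P_\parallel-P_\perp)\beta_b^2 . \tag{25}
$$

The right side is nonnegative when $P_\parallel\ge P_\perp$. This completes the proof of our main result.

*Let $\rho+P_\perp>0$. A stationary cylindrically symmetric solution with a regular axis and constant $\rho,P_\perp,P_\parallel$ exists if and only if $\Delta\ge0$ or $P_\perp>P_\parallel$. Whenever one exists, Eq. (20) provides one in closed form.*

An equality constraint has thus been replaced by inequalities. Equation (25) shows that a tuned $\Lambda$, namely $\Delta=0$, is what one needs if both rotation and twist are excluded.

The rotating solution depends analytically on the four parameters while $\Delta>0$. It therefore passes through $P_\perp=P_\parallel$ at *fixed* $\Lambda$, whereas in Ref. [15] isotropy is reached by varying $\Lambda$. For $P_\perp=P_\parallel=\Lambda=0$ it is a constant-density member of King's dust class [5].

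## V. Jets of finite radius

From now on $\Lambda=0$. We take a uniform solution with $P_\perp\ge0$ and cut it at $r=R$. The $(1,2)$ block of $K$ has eigenvalues

$$
\kappa_\pm=\tfrac12(A+W\pm\delta),\qquad \delta^2=(W-A)^2+4\epsilon\beta^2 .
$$

In the static case $K$ always has an orthonormal eigenframe. In the rotating case it has one if $W-A>2|\beta|$, and $\kappa_+$ then belongs to a spacelike vector.

Let $\vartheta^t,\vartheta^z,\vartheta^\phi$ be the dual coframe at $r=R$, regarded as constant combinations of the $dx^A$. Its eigenvalues are $\kappa_\phi=\kappa_+$ and

$$
(\kappa_t,\kappa_z)=(\kappa_-,C)\ \ \text{(rotating)},\qquad (\kappa_t,\kappa_z)=(C,\kappa_-)\ \ \text{(static)}.
$$

We also require $\kappa_\phi>0$ and $\kappa_t+\kappa_\phi>0$. All these conditions hold for small $R$, since $W\sim1/r$.

The exterior is the magnetized Levi-Civita metric [2,19]. For $\tau\ge0$ it is

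$$
ds^2=e^{2(a+c+f)}d\tau^2-e^{2a}(\vartheta^t)^2+e^{2c}(\vartheta^z)^2+e^{2f}(\vartheta^\phi)^2, \tag{26}
$$

$$
e^{-f}=\cosh p\tau-\frac{\kappa_\phi}{p}\sinh p\tau,\qquad a=(\kappa_t+\kappa_\phi)\tau-f,\qquad c=(\kappa_z+\kappa_\phi)\tau-f,
$$

where $p^2=\kappa_\phi^2+P_\perp$. It carries the source-free field $\sqrt{2P_\perp}\,e^{-a-c}$ along $\vartheta^z$.

Indeed, Eq. (5a) reads $\ddot a=\ddot c=-\ddot f=P_\perp e^{2f}$, which holds. Equation (5b) reads $(\kappa_t+\kappa_\phi)(\kappa_z+\kappa_\phi)=p^2$, which is the interior constraint at $r=R$. The induced metric and the extrinsic curvature are continuous at $\tau=0$, so there is no surface stress. A surface current accounts for the jump of the tangential field.

The last relation gives $\kappa_t+\kappa_z+2\kappa_\phi\ge2p$, and $e^{-f}\ge e^{-p\tau}$. Hence $e^{a+c+f}\ge e^{p\tau}$. The $\tau$-derivatives of $a,c,f$ are bounded, so the exterior extends to infinite proper distance and its curvature tends to zero.

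For $P_\perp>0$ the jet is confined by the external field. For collapsed matter, $P_\perp=0$, the exterior is empty and locally Levi-Civita. Its mass parameter is

$$
\Sigma=\frac{\kappa_t}{2(\kappa_t+\kappa_\phi)},
$$

which is $G$ times the mass per unit length in the Newtonian limit. For collapsed matter we put $\alpha=P_\parallel/\rho$ and $v=\rho\,y(R)^2$, so that $k^2=-\rho(1-\alpha)/2$. Equation (11c) gives

$$
d^2\equiv\frac{\delta^2}{(A+W)^2}=1+\frac{4C}{A+W}. \tag{27}
$$

### A. First case: rotating collapsed matter

Let $-1<\alpha\le1$. Then $\lambda_3=-\rho(1+\alpha)/2$, $\omega^2=\rho(1+\alpha)^2/4$ and $\nu=\rho(1+\alpha)(1+2\alpha)/2$. At the surface $A+W=[2+(1+3\alpha)v]/4y$, and Eq. (27) gives

$$
d^2=\frac{2-(7+5\alpha)v}{2+(1+3\alpha)v},\qquad \Sigma=\frac{1-d}{4},\qquad 0<v<\frac{2}{7+5\alpha}. \tag{28}
$$

In this range $s^2\ge1-v/16>0$, $A+W>0$ and $\delta^2>0$. By continuity from the axis, $W-A>2|\beta|$ on $(0,R]$. The matching therefore applies, and $\Sigma$ takes every value in $(0,1/4)$.

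These spacetimes have no closed timelike curves. To see this, let $\psi=E^u{}_\phi/E^n{}_\phi$, which vanishes on the axis and obeys

$$
\psi'=\beta+w-(W-A)\psi+(\beta-w)\psi^2 .
$$

At $\psi=\pm1$ the right side is $2\beta\mp(W-A)$, which points into the interval $(-1,1)$. So $|\psi|<1$, and $\partial_\phi$ is spacelike in the interior. Outside, the corresponding ratio in the coframe of Eq. (26) decreases as $e^{-\delta\tau}$. The surfaces $t=\text{const}$ are then spacelike everywhere, and $t$ is a time function.

### B. Second case: static collapsed matter

Let $0<\alpha\le1$. Now $\lambda_3=\rho(1+\alpha)/2$, $\omega^2=\rho(1+\alpha)^2/4\alpha$ and $\nu=-\rho(1+\alpha)(2+\alpha)/2\alpha$. With $A+W=[2-(3+\alpha)v]/4y$ we find

$$
d^2=\frac{2+(5+7\alpha)v}{2-(3+\alpha)v},\qquad \Sigma=\frac{d-1}{2(d+1)},\qquad 0<v<\frac{2\alpha}{(1+\alpha)(2+\alpha)}. \tag{29}
$$

The upper limit is the zero of $s$, and $A+W$ stays positive up to it. Along this range $d$ grows from $1$ to $1+2\alpha$.

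The limiting value bounds nonuniform jets as well. Consider any regular static cylinder with $P_\perp\equiv0$ and $0<P_\parallel\le\alpha\rho$. Equation (13) gives $C>0$ and $A=\rho C/P_\parallel\ge C/\alpha$. Since $K$ is symmetric, $\kappa_+\ge A$. Therefore

$$
\Sigma=\frac{C}{2(C+\kappa_+)}\le\frac{\alpha}{2(1+\alpha)} . \tag{30}
$$

The bound is sharp, because the family (29) approaches it. At $\alpha=1$ it reduces to the value $1/4$ familiar from counter-rotating dust cylinders [2,20].

### C. Magnetized electron gas

Let $\mathcal E_l^2=m^2+2eBl$, $p_l=(\mu^2-\mathcal E_l^2)^{1/2}$, $L_l=\operatorname{arsinh}(p_l/\mathcal E_l)$ and $g_l=2-\delta_{l0}$. The EoS used in Ref. [15] is

$$
\rho,\;P_\parallel=\frac{eB}{4\pi^2}\sum_l g_l\,(\mu p_l\pm\mathcal E_l^2L_l),\qquad P_\perp=\frac{e^2B^2}{2\pi^2}\sum_l g_l\,l\,L_l ,
$$

with the sums taken over the occupied Landau levels.

Since $0\le\mathcal E_l^2L_l\le\mu p_l$, we have $\rho\ge|P_\parallel|$, $P_\perp\ge0$ and $\rho+P_\parallel>0$. Adding the Maxwell stresses preserves these inequalities. Equation (7b) then gives $\Delta>0$ at $\Lambda=0$. *Every state $(\mu,B)$ of the electron gas is thus the source of an exact rotating jet with $\Lambda=0$, and also of a static one when $P_\parallel>P_\perp$.*

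In the convention of Ref. [15], the gas is collapsed when only $l=0$ is occupied. For a uniform gas the bound (30) becomes

$$
\Sigma_{\max}=\frac14\Big(1-\frac{m^2}{\mu p_0}\operatorname{arsinh}\frac{p_0}{m}\Big).
$$

The limit $\mu\gg m$ has $\alpha=1$, and it is the one for which Ref. [15] needs $\Lambda=\rho/2$. Here it has $k=0$, and Eq. (22) is $3U_{ss}+(1+s^2)U=0$ in both cases. The rotating jets (28) have $\rho R^2<2/3$, and the static ones have $\rho R^2<4/3$.

## VI. Static untwisted solutions

For a static axial field $D$ vanishes identically, so the profiles are no longer free. This case can still be solved when the gas is massless. We include the Maxwell stresses, keep all Landau levels, and take $B>0$.

The scaling $\Omega(\eta\mu,\eta^2B)=\eta^4\Omega(\mu,B)$ and Eq. (1) imply $\rho=P_\parallel+2P_\perp$. They also imply that $P_\perp/B^2\ge1/2$ and

$$
g\equiv\frac{\rho+P_\parallel}{2P_\perp}
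$$

are continuous functions of $\zeta=\mu^2/B$ alone, with $g(0)=0$.

We use the form (26) with $(\vartheta^t,\vartheta^z,\vartheta^\phi)=(dt,dz,d\phi)$ and $\sigma=e^{a+c+f}$, placing the axis at $\tau=-\infty$. This is Bronnikov's harmonic coordinate, and the first integral below is of the kind used for linear EoS in Refs. [6,10].

Equation (5a) reads $(\ddot a,\ddot c,\ddot f)=\sigma^2(\lambda_u,\lambda_b,\lambda_n)$. Here $\lambda_n=-P_\perp$ and $\lambda_u+\lambda_b=2P_\perp$, so $f+(a+c)/2$ is linear in $\tau$. Regularity lets us set it equal to $\tau$. With $X=-\dot f$ and $Z=(\dot a-\dot c)/2$, the remaining equations are

$$
\dot X=\sigma^2P_\perp=1-X^2-Z^2,\qquad \dot Z=g\,\dot X, \tag{31}
$$

starting from $(X,Z)=(-1,0)$.

Since $P_\perp>0$, the variable $X$ increases and can serve as a coordinate. Choose any continuous function $\zeta(X)\ge0$ on $[-1,1]$ such that $g(\zeta(X))$ is smooth near $X=-1$. Then

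$$
Z=\int_{-1}^Xg\,dX,\qquad \tau=\int\frac{dX}{1-X^2-Z^2},
$$

$$
a,\;c=\int_{-\infty}^{\tau}(1+X\pm Z)\,d\tau,\qquad f=\tau-\frac{a+c}{2}. \tag{32}
$$

Equation (31) gives $P_\perp$, and together with $\zeta$ this fixes $B$ and $\mu$. Every regular solution arises in this way, each from a curve in the unit disk.

Near $X=-1$ we have $\tau=\frac12\ln(1+X)$ plus a smooth function. So $a$ and $c$ are smooth in $e^{2\tau}$, and the axis is regular. The curve reaches the unit circle only as $\tau\to\infty$. This is at infinite proper distance, because $\dot\sigma/\sigma=2+X\ge1$.

If $\zeta$ is chosen to vanish from some point inside the disk onward, the gas has finite radius. Beyond that point the force balance makes $Be^{a+c}$ constant, so the field is source-free. No surface current is needed.

## VII. Final remarks and conclusions

The restrictions on the EMT found in Ref. [15] come from the plane geometry and disappear for cylinders with rotation or twisted field lines. The metric (20) has a regular axis, conserves magnetic flux and particle number, and covers every set of values $(\rho,P_\perp,P_\parallel,\Lambda)$ with $\rho+P_\perp>0$ for which a uniform regular cylinder exists. This includes the whole phase space of the electron gas at $\Lambda=0$. Collapsed matter forms causal jets of finite radius in vacuum, and Eq. (30) bounds the mass parameter of the static ones. Nonuniform sources follow from linear equations, or from quadratures in the massless untwisted case.

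These are infinitely long equilibria without outflow, and their currents are those required by ideal magnetohydrodynamics. When a rotating jet with $P_\perp>0$ is confined by the field in Eq. (26), $\partial_\phi$ becomes timelike far from the source unless $\vartheta^t(\partial_\phi)=0$. That exterior should therefore be used only near the jet. We have not studied stability. The part of the problem raised in Ref. [16] that concerns perturbations remains open, and the present solutions give exact backgrounds for it.

## References

1. H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge University Press, 2003).
2. K. A. Bronnikov, N. O. Santos and A. Wang, Class. Quantum Grav. **37**, 113002 (2020).
3. W. J. van Stockum, Proc. R. Soc. Edinburgh **57**, 135 (1937).
4. S. C. Maitra, J. Math. Phys. **7**, 1025 (1966).
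5. A. R. King, Commun. Math. Phys. **38**, 157 (1974).
6. K. A. Bronnikov, J. Phys. A **12**, 201 (1979).
7. A. García and D. Kramer, Class. Quantum Grav. **14**, 499 (1997).
8. L. G. Gomes, *On the local form of static plane symmetric spacetimes in the presence of matter*, Class. Quantum Grav. **32** (2015).
9. F. Debbasch, L. Herrera, P. R. C. T. Pereira and N. O. Santos, arXiv:gr-qc/0609068.
10. S. V. Bolokhov, K. A. Bronnikov and M. V. Skvortsova, arXiv:1904.06727.
11. M.-N. Célérier, arXiv:2106.11771, arXiv:2208.04570, arXiv:2307.07263 and arXiv:2307.13547.
12. W. A. Afzal and T. Feroze, arXiv:2611.30258.
13. I. Ozsváth, J. Math. Phys. **8**, 326 (1967).
14. M. Chaichian, S. S. Masood, C. Montonen, A. Pérez Martínez and H. Pérez Rojas, Phys. Rev. Lett. **84**, 5261 (2000).
15. E. Contreras, P. Bargueño, G. Quintero Angulo, A. Pérez Martínez and D. Alvear Terrero, arXiv:1804.01439.
16. R. González Felipe, A. Pérez Martínez, H. Pérez Rojas and G. Quintero Angulo, arXiv:1911.09147.
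17. A. Lichnerowicz, *Relativistic Hydrodynamics and Magnetohydrodynamics* (Benjamin, 1967).
18. M. Žofka, arXiv:1903.08563.
19. A. Y. Miguelote, M. F. A. da Silva, A. Wang and N. O. Santos, arXiv:gr-qc/0104018.
20. A. K. Raychaudhuri and M. M. Som, Proc. Cambridge Philos. Soc. **58**, 338 (1962).
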